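\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hL}{\hat{\Lambda}}
\newcommand{\tr}{\operatorname{trace}}

\begin{document}

\title[A short proof of optimal rates for functional linear regression]{A short proof of the optimal rates for functional linear regression with general regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gupta, Sivananthan and Sriperumbudur obtained optimal estimation and prediction rates for spectral regularization in kernel-based functional linear regression. We derive these rates from a single bound, whose proof is the same for commuting and non-commuting operators and for slope functions inside and outside the reproducing kernel Hilbert space. The argument uses a truncation, second moments, and an elementary inequality between real numbers. The lower bounds follow from one volume comparison. One of the original statements, on prediction in the commutative setting, places the saturation threshold too high. We prove it up to the correct threshold and show that it is false beyond it.
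\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Functional linear regression (FLR) \cite{RD} relates a scalar response $Y$ to a random function $X$ on a compact set $S\subset\mathbb{R}^d$ through
\begin{equation*}
Y=\int_S X(x)\beta^*(x)\,dx+\epsilon .
\end{equation*}
Here $\beta^*\in L^2(S)$, $\E\|X\|_{L^2}^2<\infty$, and the noise $\epsilon$ is centered, independent of $X$, and has variance $\sigma^2<\infty$. The slope function $\beta^*$ is to be recovered from independent copies $(X_i,Y_i)_{i=1}^n$ of $(X,Y)$. When the estimator is sought in a reproducing kernel Hilbert space (RKHS) $\cH$, its accuracy is governed by two operators: the integral operator $T$ of the kernel, and the covariance operator $C=\E[X\otimes X]$.

Yuan and Cai \cite{YC} and Cai and Yuan \cite{CY} established optimal rates for Tikhonov regularization when $\beta^*\in\cH$. Smoother slope functions were treated by Zhang et al.\ \cite{ZZLL}, and slope functions outside $\cH$ by Balasubramanian et al.\ \cite{BMS} and by Liu and Shi \cite{LS}. General spectral regularization, long used in learning theory \cite{BPR,BM,LRRC}, was analyzed for prediction in FLR by Fan, Guo and Shi \cite{FGS}. Gupta, Sivananthan and Sriperumbudur \cite{GSS} gave upper and lower bounds for both estimation and prediction, for every positive order of smoothness and with only a fourth moment condition on $X$.

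The proofs in \cite{GSS} take up five upper bounds in turn. They use different decompositions for $\beta^*\in\cH$ and $\beta^*\notin\cH$, and rest on an appendix of ten lemmas. A later note of Gupta and Sivananthan \cite{GS} contains a more compact form of the argument, for a bounded design and a target in the hypothesis space. The purpose of this paper is to prove the results of \cite{GSS}, under their own hypotheses, by one short argument.

\subsection{Contributions}
\emph{(i)} All the upper bounds are special cases of Theorem~\ref{thm:master}. Its proof needs two lemmas of a few lines each and the L\"owner--Heinz inequality. No result of \cite{GSS} is assumed.\vspace{1.5mm}

\emph{(ii)} Two steps account for the simplification. Truncating $\beta^*$ and counting its tail as noise removes the separate analysis of $\beta^*\notin\cH$. A scalar inequality, applied to one eigenvector at a time, compares arbitrary real powers of the empirical and population resolvents (Lemma~\ref{lem:power}).\vspace{1.5mm}

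\emph{(iii)} Four of the five upper bounds of \cite{GSS} are recovered as stated, one of them on a wider range. The fifth, \cite[Theorem 3.4]{GSS}, fails for large smoothness, already for Tikhonov regularization with Gaussian data. We prove it for exactly those parameter values for which it holds (Theorem~\ref{thm:predC} and Proposition~\ref{prop:false}). See Table~\ref{tab:summary}.\vspace{1.5mm}

\emph{(iv)} The five lower bounds of \cite{GSS} receive one proof, which needs no packing set. They hold over unit balls and uniformly in $n$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
Setting & Error & Threshold in \cite{GSS} & Threshold here\\
\midrule
Commutative & $L^2$ norm & $\nu+\frac ct(\nu-\frac12)$ & $\nu+\frac ct\nu$\\
Commutative & RKHS norm & $\nu+\frac ct\nu+\frac12$ & the same\\
Commutative & Prediction & $\nu+\frac ct\nu+\frac12$ (too large) & $\nu+\frac ct(\nu-\frac12)$ (sharp)\\
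Non-commutative & RKHS norm & $\nu$ & the same\\
Non-commutative & Prediction & $\nu-\frac12$ & the same\\
\bottomrule
\end{tabular}\vspace{2mm}
\caption{Smoothness up to which the minimax rate is attained with qualification $\nu$. The exponents $t$ and $c$ are those of Assumption~\ref{as:3}.}
\label{tab:summary}
\end{table}

\subsection{Organization}
Section~\ref{sec:prelim} defines the estimator and a scale of norms. The upper bounds are stated in Section~\ref{sec:main} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:compare} compares the argument with earlier ones and credits the ideas it borrows. The proofs are in Section~\ref{sec:proofs}, and the two lemmas in Appendix~\ref{app}. Statements of \cite{GSS} are quoted and numbered as in its arXiv version.

\subsection{Notations}
Without a subscript, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(S)$, and $\|\cdot\|$ also denotes the operator norm. The Hilbert--Schmidt norm is $\|\cdot\|_{HS}$, and $\mathcal{R}(A)$ is the range of $A$. The relations $\lesssim$ and $\asymp$ hide constants that do not depend on $n$, $\lambda$ or a running index. We write $W_n\lesssim_p w_n$ if, for each $\delta>0$, some constant $c_\delta$ satisfies $\PP(W_n\le c_\delta w_n)\ge1-\delta$ for all large $n$. Finally, $x\wedge y=\min\{x,y\}$ and $x\vee y=\max\{x,y\}$.

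\section{Preliminaries}\label{sec:prelim}
Let $\cH$ have a bounded measurable kernel on $S$, let $J:\cH\to L^2(S)$ be the inclusion, and put $T=JJ^*$. As usual, $\cH$ is identified with $\mathcal{R}(T^{1/2})$, so that $\|T^{1/2}v\|_\cH=\|v\|$ for $v\perp\ker T$. With $\hat C=\frac1n\sum_iX_i\otimes X_i$ and $\hat R=\frac1n\sum_iY_iX_i$, the estimator is
\[
\hat\beta=g_\lambda(J^*\hat CJ)J^*\hat R .
\]
The functions $g_\lambda$, $0<\lambda\le\eta$, form a regularization family of qualification $\nu$. Writing $r_\lambda(x)=1-xg_\lambda(x)$, this means that for $0<x\le\eta$,
\begin{equation}\label{eq:family}
|xg_\lambda(x)|\le A,\qquad|g_\lambda(x)|\le B/\lambda,\qquad|r_\lambda(x)|\le D,\qquad|r_\lambda(x)|x^\nu\le\omega_\nu\lambda^\nu,
\end{equation}
with $\nu$ maximal. If $\nu=\infty$, the last bound holds for every finite exponent. \emph{Throughout, $\nu\ge\frac12$}, as in \cite{GSS}. The value $g_\lambda(0)$ does not affect $\hat\beta$, and we take it to be $0$. If $\eta<\infty$, we set $g_\lambda(x)=1/x$ for $x>\eta$, so that $\hat\beta$ is defined for every sample. Considering $x\le\lambda$ and $x>\lambda$ in \eqref{eq:family} gives, for all $x\ge0$ and each finite $p\in[0,\nu]$,
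\begin{equation}\label{eq:filter}
|g_\lambda(x)|\lesssim\frac1{x+\lambda},\qquad|r_\lambda(x)|\lesssim\psi_p(x):=\Big(\frac{\lambda}{x+\lambda}\Big)^p .
\end{equation}

Put $Z=T^{1/2}X$, $Z_i=T^{1/2}X_i$, and
\[
\Lambda=T^{1/2}CT^{1/2}=\E[Z\otimes Z],\qquad\hL=T^{1/2}\hat CT^{1/2}=\frac1n\sum_iZ_i\otimes Z_i .
\]
We abbreviate $\Lambda_\lambda=\Lambda+\lambda I$ and $\hL_\lambda=\hL+\lambda I$. For every integer $k\ge0$ we have $J(J^*\hat CJ)^kJ^*=(T\hat C)^kT=T^{1/2}\hL^kT^{1/2}$. Since $g_\lambda$ agrees with a polynomial on the finite spectra of $J^*\hat CJ$ and $\hL$, it follows that
\begin{equation}\label{eq:fhat}
\hat\beta=T^{1/2}\hat f,\qquad\text{where}\quad\hat f=g_\lambda(\hL)\,\frac1n\sum_iY_iZ_i .
\end{equation}

Let $\tau_j$ be the positive eigenvalues of $\Lambda$, with orthonormal eigenfunctions $e_j$, and let $V$ be the closed span of the $e_j$. Almost surely $Z\in V$, because its component in $\ker\Lambda$ has second moment zero. Hence $\hat f\in V$, and we regard $\Lambda$ and $\hL$ as operators on $V$.

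The functions $\chi_j=T^{1/2}e_j$ are orthonormal in $\cH$ and satisfy $\langle C\chi_j,\chi_k\rangle=\tau_j\delta_{jk}$. For a series $\beta=\sum_jv_j\chi_j$ converging in $L^2(S)$ and for $\theta\in\mathbb{R}$, define
\[
\|\beta\|_\theta^2=\sum_j\tau_j^{2\theta}v_j^2\in[0,\infty].
\]
The coefficients are unique, since $\tau_jv_j=\langle C\chi_j,\beta\rangle$. Thus $\|T^{1/2}v\|_\theta=\|\Lambda^\theta v\|$ for $v\in V$ and $\theta\ge0$, and
\begin{equation}\label{eq:norms}
\|\beta\|_\cH=\|\beta\|_0\ \text{ if }\|\beta\|_0<\infty,\qquad\E\langle X,\beta\rangle^2=\|C^{1/2}\beta\|^2=\|\beta\|_{1/2}^2 .
\end{equation}

\section{Main Results}\label{sec:main}
The hypotheses are those of \cite{GSS}, in the same order.

\begin{assumption}\label{as:1}
$\beta^*=T^\alpha h$ with $\alpha>0$ and $h\in L^2(S)$.
\end{assumption}
\begin{assumption}\label{as:2}
$\beta^*=T^{1/2}\Lambda^sh$ with $s>0$ and $h\in L^2(S)$.
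\end{assumption}
\begin{assumption}\label{as:3}
$T=\sum_j\mu_j\phi_j\otimes\phi_j$ and $C=\sum_j\xi_j\phi_j\otimes\phi_j$ for an orthonormal sequence $(\phi_j)_{j\ge1}$, where $\mu_j\asymp j^{-t}$, $\xi_j\asymp j^{-c}$ and $t,c>1$.
\end{assumption}
\begin{assumption}\label{as:4}
$\tau_j\asymp j^{-b}$ with $b>1$.
\end{assumption}
\begin{assumption}\label{as:5}
$\E\langle X,f\rangle^4\le d_1(\E\langle X,f\rangle^2)^2$ for a constant $d_1$ and all $f\in L^2(S)$.
\end{assumption}

Assumption~\ref{as:3} describes the commutative setting. It implies Assumption~\ref{as:4} with $e_j=\phi_j$, $\tau_j=\mu_j\xi_j$ and $b=t+c$. In that case $\chi_j=\mu_j^{1/2}\phi_j$ and $\mu_j\asymp\tau_j^{t/b}$, so
\begin{equation}\label{eq:L2}
\|\beta\|\asymp\|\beta\|_{t/(2b)} .
\end{equation}
All three errors are therefore of the form $\|\hat\beta-\beta^*\|_\theta$ with $0\le\theta\le\frac12$. The following theorem (proved in Section~\ref{p:master}) bounds them at once. Negative values of $q$ allow $\beta^*\notin\cH$.

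\begin{theorem}[Unified bound]\label{thm:master}
Let Assumptions~\ref{as:4} and \ref{as:5} hold, and let the real numbers $\theta,q$ satisfy
\[
0\le\theta\le\tfrac12,\qquad-\theta\le q\le\nu-\theta,\qquad b(1+2q)>1 .
\]
If $\beta^*=\sum_j\beta_j\chi_j$ with $\|\beta^*\|_{-q}\le M$, and $\lambda=n^{-\frac b{1+b+2qb}}$, then
\[
\|\hat\beta-\beta^*\|_\theta\lesssim_p\lambda^{q+\theta},
\]
with constants that depend on $\beta^*$ only through $M$.
\end{theorem}

Theorems~\ref{thm:estC}--\ref{thm:predC} and \ref{thm:predNC} below are obtained from it by substitution in Section~\ref{p:special}.

\subsection{Estimation error}

\begin{theorem}[Estimation error--Commutative]\label{thm:estC}
Under Assumptions~\ref{as:1}, \ref{as:3} and \ref{as:5}, the choice $\lambda=n^{-\frac{t+c}{1+c+2tr}}$ gives
\begin{itemize}
\item[(a)] $\|\hat\beta-\beta^*\|\lesssim_pn^{-\frac{tr}{1+c+2tr}}$ whenever $0<r\le\alpha\wedge(\nu+\frac ct\nu)$;
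\item[(b)] $\|\hat\beta-\beta^*\|_\cH\lesssim_pn^{-\frac{t(r-1/2)}{1+c+2tr}}$ whenever $\frac12\le r\le\alpha\wedge(\nu+\frac ct\nu+\frac12)$.
\end{itemize}
\end{theorem}

Taking $r=\alpha\wedge(\nu+\frac ct(\nu-\frac12))$ in (a) and the largest $r$ in (b) gives \cite[Theorem 3.1]{GSS}. The next statement is \cite[Theorem 3.3]{GSS}.

\begin{theorem}[Estimation error--Non-commutative]\label{thm:estNC}
Under Assumptions~\ref{as:2}, \ref{as:4} and \ref{as:5}, with $r=s\wedge\nu$ and $\lambda=n^{-\frac b{1+b+2rb}}$,
\[
\|\hat\beta-\beta^*\|_\cH\lesssim_pn^{-\frac{br}{1+b+2rb}} .
\]
\end{theorem}

\subsection{Prediction error}

\begin{theorem}[Prediction error--Commutative]\label{thm:predC}
Under Assumptions~\ref{as:1}, \ref{as:3} and \ref{as:5}, with $0<r\le\alpha\wedge(\nu+\frac ct(\nu-\frac12))$ and $\lambda=n^{-\frac{t+c}{1+c+2tr}}$,
\begin{equation}\label{eq:predC}
\|C^{1/2}(\hat\beta-\beta^*)\|^2\lesssim_pn^{-\frac{2tr+c}{1+c+2tr}} .
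\end{equation}
\end{theorem}

In \cite[Theorem 3.4]{GSS}, the bound \eqref{eq:predC} is asserted for $r=\alpha\wedge(\nu+\frac ct\nu+\frac12)$. Theorem~\ref{thm:predC} proves this assertion when $\alpha\le\nu+\frac ct(\nu-\frac12)$, and in particular for all $\alpha$ when $\nu=\infty$. For every other value of $(\alpha,\nu,t,c)$ the assertion is false, as the next result (proved in Section~\ref{p:false}) shows.

\begin{proposition}[Saturation]\label{prop:false}
Let Assumptions~\ref{as:3} and \ref{as:5} hold, let $\frac12\le\nu<\infty$, and let $g_\lambda(x)=(1-\psi_\nu(x))/x$ for $x>0$. This is a regularization family of qualification $\nu$. Take $\beta^*=\chi_1$, which lies in $\mathcal{R}(T^\alpha)$ for all $\alpha>0$. If $r>\nu+\frac ct(\nu-\frac12)$ and $\lambda=n^{-\frac{t+c}{1+c+2tr}}$, then
\[
\lambda^{-2\nu}\|C^{1/2}(\hat\beta-\beta^*)\|^2\longrightarrow\tau_1^{1-2\nu}\quad\text{in probability},
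\]
whereas the right-hand side of \eqref{eq:predC} is $o(\lambda^{2\nu})$.
\end{proposition}

\begin{remark}
For $\nu=1$ this family is Tikhonov regularization. For a concrete instance, take the kernel $\min\{x,y\}-xy$ on $[0,1]$ and let $X$ be a Brownian bridge, so that $t=c=2$. With $\alpha=\frac52$ and $\lambda=n^{-4/13}$, the rate asserted in \cite{GSS} is $n^{-12/13}$, while the prediction error for $\beta^*=\chi_1$ is of exact order $n^{-8/13}$.
\end{remark}

The last upper bound is \cite[Theorem 3.6]{GSS}.

\begin{theorem}[Prediction error--Non-commutative]\label{thm:predNC}
Under Assumptions~\ref{as:2}, \ref{as:4} and \ref{as:5}, with $r=s\wedge(\nu-\frac12)$ and $\lambda=n^{-\frac b{1+b+2rb}}$,
\[
\|C^{1/2}(\hat\beta-\beta^*)\|^2\lesssim_pn^{-\frac{b(2r+1)}{1+b+2rb}} .
\]
\end{theorem}

\section{Lower Bounds}\label{sec:lower}
As in \cite{GSS}, lower bounds are proved for Gaussian noise, $\epsilon\sim N(0,\sigma^2)$ with $\sigma>0$. They then apply to any class of noise laws containing this one. We call $\rho_n$ a \emph{lower rate} for a loss $L$ over a set $\mathcal{B}$ if
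\begin{equation}\label{eq:lowerdef}
\lim_{a\to0}\ \inf_{n\ge1}\ \inf_{\tilde\beta}\ \sup_{\beta^*\in\mathcal{B}}\ \PP\{L(\tilde\beta-\beta^*)\ge a\rho_n\}=1,
\end{equation}
where $\tilde\beta$ ranges over all estimators based on $n$ observations.

\begin{theorem}[Lower bound--Commutative]\label{thm:lowC}
Let Assumption~\ref{as:3} hold and let $\alpha>0$. Over $\{T^\alpha h:\|h\|\le1\}$, the sequences
\[
n^{-\frac{t\alpha}{1+c+2t\alpha}},\qquad n^{-\frac{2t\alpha+c}{1+c+2t\alpha}},\qquad n^{-\frac{t(\alpha-1/2)}{1+c+2t\alpha}}
\]
are lower rates for $\|\cdot\|$, for $\|C^{1/2}\cdot\|^2$ and, if $\alpha\ge\frac12$, for $\|\cdot\|_\cH$, respectively.
\end{theorem}

\begin{theorem}[Lower bound--Non-commutative]\label{thm:lowNC}
Let Assumption~\ref{as:4} hold and let $s>0$. Over $\{T^{1/2}\Lambda^sh:\|h\|\le1\}$, the sequences
\[
n^{-\frac{bs}{1+b+2sb}},\qquad n^{-\frac{b(2s+1)}{1+b+2sb}}
\]
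are lower rates for $\|\cdot\|_\cH$ and $\|C^{1/2}\cdot\|^2$, respectively.
\end{theorem}

Both theorems are proved in Section~\ref{p:lower}. They imply \cite[Theorems 4.3 and 4.4]{GSS}, where the supremum is over the whole range of the operator. They match the upper bounds whenever $r=\alpha$ or $r=s$ is permitted.

\section{Comparison to Earlier Proofs}\label{sec:compare}
The closest arguments are those of \cite{GSS} and \cite{GS}. From them we keep the plan of dominating $r_\lambda(\hL)$ by a power of the resolvent and comparing that power with its population version. The moment computation in Lemma~\ref{lem:moment} is also in \cite{GSS} and goes back to \cite{CY}. The system $(\chi_j)$ is the simultaneous diagonalization of \cite{YC}, and working with a scale of norms is standard \cite{BM,LRRC}. The differences are as follows.

\begin{itemize}
\item \emph{Powers of the resolvent.} Both \cite{GSS} and \cite{GS} split the exponent into its integer and fractional parts. The integer part is expanded by a telescoping identity, and the fractional part is handled by the Cordes inequality. Lemma~\ref{lem:power} replaces all of this by the inequality $1-z^p\le(p\vee1)(1-z)$, and it holds for every $\lambda$ and $n$. It is a weighted variant of the classical fact that Lipschitz functions of self-adjoint operators are Lipschitz in the Hilbert--Schmidt norm \cite{K}.\vspace{1mm}

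\item \emph{Slope functions outside $\cH$.} This case is not covered by \cite{GS}. In \cite{GSS} it is treated by passing through the empirical and population Tikhonov solutions, with a separate concentration lemma for commuting operators. Here the tail of $\beta^*$ is added to the noise and is controlled by the Cauchy--Schwarz inequality. Spectral truncation of the target is itself an old device \cite{CaY}, and is central to the recent work \cite{LLS}, which uses holomorphic calculus. The condition $b(1+2q)>1$ appears for Tikhonov regularization in \cite{LS}.\vspace{1mm}

\item \emph{Saturation.} That the bias is limited by the qualification is classical \cite{EHN}. In Theorem~\ref{thm:master} this is the single condition $q+\theta\le\nu$, which yields every entry of the last column of Table~\ref{tab:summary}. The threshold of \cite[Theorem 3.4]{GSS} corresponds to $q\le\nu$, and so omits the $\theta=\frac12$ used up by the prediction norm.\vspace{1mm}

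\item \emph{Lower bounds.} The Varshamov--Gilbert lemma and the multiple testing theorem used in \cite{GSS} are replaced by a ratio of volumes. This idea is that of the continuum Fano inequality of Duchi and Wainwright \cite{DW}; see also \cite{XR}. We prove directly the form that is needed.
\end{itemize}

\section{Proofs}\label{sec:proofs}
We use two textbook facts about bounded operators $0\le P\le Q$. If $P$ is invertible, then $Q^{-1}\le P^{-1}$. Also $P^\gamma\le Q^\gamma$ for $0\le\gamma\le1$, which is the L\"owner--Heinz inequality \cite{P}. We write $\cN(\lambda)=\sum_j\tau_j/(\tau_j+\lambda)$ for the effective dimension.

\subsection{Proof of Theorem \ref{thm:master}}\label{p:master}
Splitting the sum at $j=\lambda^{-1/b}$ gives $\cN(\lambda)\lesssim\lambda^{-1/b}$. Since $n^{-1}=\lambda^{1+2q+1/b}$ and $b(1+2q)>1$,
\begin{equation}\label{eq:balance}
\frac{\cN(\lambda)}n\lesssim\lambda^{1+2q},\qquad\frac{\cN(\lambda)^2}n\lesssim\lambda^{1+2q-1/b}\longrightarrow0 .
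\end{equation}
By Lemma~\ref{lem:moment}(a), the event $\Lambda_\lambda\le2\hL_\lambda$ has probability tending to one, and we work on it. Because $0\le2\theta\le1$, the two facts above give, for all $v\in V$,
\begin{equation}\label{eq:compare}
\|\Lambda^\theta v\|\le2^\theta\|\hL_\lambda^\theta v\|,\qquad\|\hL_\lambda^{-1/2}v\|\le\sqrt2\,\|\Lambda_\lambda^{-1/2}v\| .
\end{equation}

Let $u=\sum_{\tau_j\ge\lambda}\beta_je_j$, which is a finite sum. For every $\vartheta\ge-q$, and in particular for $\vartheta=\theta$ and $\vartheta=\frac12$,
\begin{equation}\label{eq:tail}
\|\beta^*-T^{1/2}u\|_\vartheta^2=\sum_{\tau_j<\lambda}\tau_j^{2(q+\vartheta)}\,\tau_j^{-2q}\beta_j^2\le M^2\lambda^{2(q+\vartheta)} .
\end{equation}
It is therefore enough to show that $\|\Lambda^\theta(\hat f-u)\|\lesssim_p\lambda^{q+\theta}$.

Put $\zeta_i=\langle X_i,\beta^*-T^{1/2}u\rangle$, so that $Y_i=\langle Z_i,u\rangle+\epsilon_i+\zeta_i$. Then \eqref{eq:fhat} becomes
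\begin{equation}\label{eq:decomp}
\hat f-u=g_\lambda(\hL)w-r_\lambda(\hL)u,\qquad w=\frac1n\sum_i(\epsilon_i+\zeta_i)Z_i .
\end{equation}
Let $p=q\vee0$. We have $p+\theta\le\nu$, because $q+\theta\le\nu$ and $\theta\le\frac12\le\nu$. Hence \eqref{eq:filter} gives
\[
(x+\lambda)^\theta|g_\lambda(x)|\lesssim\lambda^{\theta-1/2}(x+\lambda)^{-1/2},\qquad
(x+\lambda)^\theta|r_\lambda(x)|\lesssim(x+\lambda)^\theta\psi_{p+\theta}(x)=\lambda^\theta\psi_p(x).
\]
With \eqref{eq:compare}, \eqref{eq:decomp} and the spectral theorem for $\hL$, this yields
\begin{equation}\label{eq:two}
\|\Lambda^\theta(\hat f-u)\|\lesssim\lambda^{\theta-1/2}\underbrace{\|\hL_\lambda^{-1/2}w\|}_{\textit{Term-1}}+\,\lambda^\theta\underbrace{\|\psi_p(\hL)u\|}_{\textit{Term-2}} .
\end{equation}

\noindent\textit{Bounding Term-1.} For a unit vector $v$, the Cauchy--Schwarz inequality gives
\[
\Big\langle v,\hL_\lambda^{-1/2}\frac1n\sum_i\zeta_iZ_i\Big\rangle^2\le\Big(\frac1n\sum_i\zeta_i^2\Big)\langle v,\hL_\lambda^{-1/2}\hL\hL_\lambda^{-1/2}v\rangle\le\frac1n\sum_i\zeta_i^2 .
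\]
Using \eqref{eq:compare} for the remaining part of $w$, we get
\[
\|\hL_\lambda^{-1/2}w\|^2\le4\Big\|\frac1n\sum_i\epsilon_i\Lambda_\lambda^{-1/2}Z_i\Big\|^2+\frac2n\sum_i\zeta_i^2 .
\]
The right-hand side has expectation $4\sigma^2\cN(\lambda)/n+2\|\beta^*-T^{1/2}u\|_{1/2}^2$, which is $\lesssim\lambda^{1+2q}$ by \eqref{eq:balance} and \eqref{eq:tail}. By Markov's inequality, Term-1 is $\lesssim_p\lambda^{q+1/2}$.\vspace{2mm}

\noindent\textit{Bounding Term-2.} If $q\le0$, then $\psi_p=1$ and $\|u\|^2=\sum_{\tau_j\ge\lambda}\tau_j^{2q}\,\tau_j^{-2q}\beta_j^2\le M^2\lambda^{2q}$. If $q>0$, then $p=q$ and $\|u\|\le\|\Lambda\|^qM$. Since $\psi_q(\tau_j)\le\lambda^q\tau_j^{-q}$, Lemma~\ref{lem:power} and \eqref{eq:balance} give
\[
\|\psi_q(\hL)u\|\le\|\psi_q(\Lambda)u\|+\|\psi_q(\hL)-\psi_q(\Lambda)\|_{HS}\|u\|\lesssim_pM\lambda^q+M\sqrt{\frac{\cN(\lambda)}{n\lambda}}\lesssim\lambda^q .
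\]
Both summands in \eqref{eq:two} are thus $\lesssim_p\lambda^{q+\theta}$.\qed

\subsection{Proofs of Theorems \ref{thm:estC}, \ref{thm:estNC}, \ref{thm:predC} and \ref{thm:predNC}}\label{p:special}
Under Assumption~\ref{as:2}, $\beta^*=\sum_j\tau_j^s\langle h,e_j\rangle\chi_j$, so $\|\beta^*\|_{-r}\lesssim\|h\|$ for $r\le s$. By \eqref{eq:norms}, Theorem~\ref{thm:master} with $q=r$ gives Theorem~\ref{thm:estNC} for $\theta=0$ and Theorem~\ref{thm:predNC} for $\theta=\frac12$.

Under Assumptions~\ref{as:1} and \ref{as:3}, $\beta^*=\sum_j\mu_j^{\alpha-1/2}\langle h,\phi_j\rangle\chi_j$. For $0<r\le\alpha$, put $q=t(r-\frac12)/b$, where $b=t+c$. Then $\tau_j^{-q}\mu_j^{\alpha-1/2}\asymp\mu_j^{\alpha-r}\lesssim1$, so $\|\beta^*\|_{-q}\lesssim\|h\|$. Moreover, $b(1+2q)=c+2tr>1$, and the two prescriptions of $\lambda$ agree. By \eqref{eq:norms} and \eqref{eq:L2}, Theorems~\ref{thm:estC} and \ref{thm:predC} are the following three cases of Theorem~\ref{thm:master}.
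\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
Norm & $\theta$ & $b(q+\theta)$ & $-\theta\le q\le\nu-\theta$ reads\\
\midrule
$\|\cdot\|$ & $\frac t{2b}$ & $tr$ & $0\le r\le\nu+\frac ct\nu$\\
$\|\cdot\|_\cH$ & $0$ & $t(r-\frac12)$ & $\frac12\le r\le\nu+\frac ct\nu+\frac12$\\
$\|C^{1/2}\cdot\|$ & $\frac12$ & $tr+\frac c2$ & $-\frac c{2t}\le r\le\nu+\frac ct(\nu-\frac12)$\\
\bottomrule
\end{tabular}
\end{center}
\qed

\subsection{Proof of Proposition \ref{prop:false}}\label{p:false}
Here $r_\lambda=\psi_\nu$. Since $\psi_\nu(0)=1$ and $|\psi_\nu'|\le\nu/\lambda$, the bounds \eqref{eq:family} hold for all $x>0$ with $A=D=\omega_\nu=1$ and $B=\nu$. No larger exponent is possible, because $\psi_\nu(x)\sim(\lambda/x)^\nu$ for fixed $x$ as $\lambda\to0$. (Restricting the family to $[0,\eta]$ with $\eta>\|\Lambda\|$ makes no difference, since $\PP(\|\hL\|>\eta)\to0$ by Lemma~\ref{lem:moment}(b).)

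Put $q=t(r-\frac12)/b$ as before. The hypothesis on $r$ says that $q+\frac12>\nu$, so the right-hand side of \eqref{eq:predC} is $\lambda^{2q+1}=o(\lambda^{2\nu})$. The estimates \eqref{eq:balance} and \eqref{eq:compare} and the bound on Term-1 did not use the condition $q\le\nu-\theta$, so they remain available. Apply \eqref{eq:decomp} with $u=e_1$ and $\zeta_i=0$:
\[
\Lambda^{1/2}(\hat f-e_1)+\tau_1^{1/2}\psi_\nu(\tau_1)e_1=\Lambda^{1/2}g_\lambda(\hL)w-\Lambda^{1/2}\big(\psi_\nu(\hL)-\psi_\nu(\Lambda)\big)e_1 .
\]
The first vector on the right has norm $\lesssim_p\lambda^{q+1/2}$, by \eqref{eq:compare}, \eqref{eq:filter} and the bound on Term-1. The second has norm $\lesssim_pn^{-1/2}\le\lambda^{q+1/2}$, by Lemma~\ref{lem:power}. Therefore
\[
\Big|\,\|C^{1/2}(\hat\beta-\beta^*)\|-\tau_1^{1/2}\psi_\nu(\tau_1)\Big|\lesssim_p\lambda^{q+1/2}=o(\lambda^\nu).
\]
It remains to note that $\lambda^{-\nu}\psi_\nu(\tau_1)\to\tau_1^{-\nu}$.\qed

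\subsection{Proofs of Theorems \ref{thm:lowC} and \ref{thm:lowNC}}\label{p:lower}
Let $U=T^\alpha$ and $q=t(\alpha-\frac12)/b$ for Theorem~\ref{thm:lowC}, and let $U=T^{1/2}\Lambda^s$ and $q=s$ for Theorem~\ref{thm:lowNC}. Let $L$ be the relevant one of $\|\cdot\|$, $\|\cdot\|_\cH$, $\|C^{1/2}\cdot\|$, with $\|\cdot\|_\cH=\infty$ outside $\cH$, and let $\theta$ be its index in \eqref{eq:norms} or \eqref{eq:L2}. We must prove \eqref{eq:lowerdef} for $\rho_n=n^{-\frac{b(q+\theta)}{1+b+2qb}}$. The statements on the squared prediction norm then follow on replacing $a$ by $\sqrt a$.

Let $m=\lceil n^{1/(1+b+2qb)}\rceil$. For $z$ in the Euclidean unit ball $\mathbb{B}\subset\mathbb{R}^m$, put $\beta_z=U\sum_{j=1}^mz_je_{m+j}$. For $m<j\le2m$, the function $Ue_j$ is $\chi_j$ times a factor $\asymp m^{-bq}$, and $\tau_j\asymp m^{-b}$. Hence
\begin{equation}\label{eq:geometry}
L(\beta_z-\beta_{z'})\asymp\rho_n|z-z'|,\qquad\kappa_z:=\frac n{\sigma^2}\|C^{1/2}\beta_z\|^2\lesssim nm^{-b(1+2q)}\le m .
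\end{equation}
Let $\PP_z$ be the law of the sample when $\beta^*=\beta_z$. Under $\PP_z$,
\[
\ell_z:=\log\frac{d\PP_z}{d\PP_0}=\frac1{\sigma^2}\sum_i\Big(\epsilon_i\langle X_i,\beta_z\rangle+\frac12\langle X_i,\beta_z\rangle^2\Big),
\]
so $\E_z|\ell_z|\le\sqrt{\kappa_z}+\kappa_z/2\le c_1m$ for a constant $c_1$.

Fix an estimator $\tilde\beta$ and let $A_z=\{L(\tilde\beta-\beta_z)<a\rho_n\}$. For any $K>0$, splitting according to whether $\ell_z\le Km$ gives
\begin{equation}\label{eq:change}
\PP_z(A_z)\le e^{Km}\PP_0(A_z)+c_1/K .
\end{equation}
For a fixed sample, the set of $z$ for which $A_z$ occurs has diameter at most $c_2a$, for a constant $c_2$, by the triangle inequality and \eqref{eq:geometry}. It thus fills at most a fraction $(c_2a)^m$ of the volume of $\mathbb{B}$. Average \eqref{eq:change} over $z\in\mathbb{B}$ and take $K=\frac12\log(1/a)$. For $a<1\wedge c_2^{-2}$ we obtain
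\[
\inf_{z\in\mathbb{B}}\PP_z(A_z)\le(c_2ae^K)^m+\frac{c_1}K\le c_2\sqrt a+\frac{2c_1}{\log(1/a)} .
\]
The last expression depends on neither $n$ nor $\tilde\beta$, and it tends to $0$ with $a$.\qed

\appendix
\section{Supplementary Results}\label{app}
Both lemmas hold under Assumption~\ref{as:5}, for all $n\ge1$ and $\lambda>0$.

\begin{lemma}\label{lem:moment}
\begin{itemize}
\item[(a)] $\Lambda_\lambda\le2\hL_\lambda$ with probability at least $1-4d_1\cN(\lambda)^2/n$.
\item[(b)] $\E\|(\hL-\Lambda)e_j\|^2\le d_1\tr(\Lambda)\,\tau_j/n$ for every $j$.
\end{itemize}
\end{lemma}
\begin{proof}
Note that $\langle Z,e_j\rangle=\langle X,\chi_j\rangle$ has second moment $\tau_j$. By independence, the Cauchy--Schwarz inequality and Assumption~\ref{as:5},
\[
\E\langle e_k,(\hL-\Lambda)e_j\rangle^2\le\frac1n\E\big[\langle Z,e_j\rangle^2\langle Z,e_k\rangle^2\big]\le\frac{d_1\tau_j\tau_k}n .
\]
Summing over $k$ gives (b). Dividing by $(\tau_j+\lambda)(\tau_k+\lambda)$ and summing over $j,k$ gives $\E\|\Delta\|_{HS}^2\le d_1\cN(\lambda)^2/n$ for $\Delta=\Lambda_\lambda^{-1/2}(\hL-\Lambda)\Lambda_\lambda^{-1/2}$. If $\|\Delta\|_{HS}\le\frac12$, then $\hL_\lambda=\Lambda_\lambda^{1/2}(I+\Delta)\Lambda_\lambda^{1/2}\ge\frac12\Lambda_\lambda$. So (a) follows from Markov's inequality.
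\end{proof}

\begin{lemma}\label{lem:power}
For every real $p>0$,
\[
\E\big\|\big(\psi_p(\hL)-\psi_p(\Lambda)\big)e_j\big\|^2\lesssim\frac{\tau_j}{n(\tau_j+\lambda)^2},\qquad
\E\|\psi_p(\hL)-\psi_p(\Lambda)\|_{HS}^2\lesssim\frac{\cN(\lambda)}{n\lambda} .
\]
\end{lemma}
\begin{proof}
For $x,y\ge0$, put $z=\frac{(x\wedge y)+\lambda}{(x\vee y)+\lambda}\in(0,1]$. Since $\psi_p\le1$,
\[
|\psi_p(x)-\psi_p(y)|=\psi_p(x\wedge y)\,(1-z^p)\le(p\vee1)(1-z)\le(p\vee1)\frac{|x-y|}{y+\lambda} .
\]
Take $y=\tau_j$ and apply the spectral theorem for $\hL$ in the variable $x$. As $\Lambda e_j=\tau_je_j$ and $\psi_p(\Lambda)e_j=\psi_p(\tau_j)e_j$, the result is
\[
\big\|\big(\psi_p(\hL)-\psi_p(\Lambda)\big)e_j\big\|\le\frac{p\vee1}{\tau_j+\lambda}\,\|(\hL-\Lambda)e_j\| .
\]
Lemma~\ref{lem:moment}(b) gives the first bound. Summing over $j$ and using $\tau_j+\lambda\ge\lambda$ gives the second.
\end{proof}

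\begin{thebibliography}{99}

\bibitem{BMS} K.~Balasubramanian, H.-G.~M\"uller and B.~K.~Sriperumbudur, Functional linear and single-index models: A unified approach via Gaussian Stein identity, arXiv:2206.03975.

\bibitem{BPR} F.~Bauer, S.~Pereverzev and L.~Rosasco, On regularization algorithms in learning theory, \emph{J. Complexity} 23 (2007), 52--72.

\bibitem{BM} G.~Blanchard and N.~M\"ucke, Optimal rates for regularization of statistical inverse learning problems, \emph{Found. Comput. Math.} 18 (2018), 971--1013.

\bibitem{CY} T.~T.~Cai and M.~Yuan, Minimax and adaptive prediction for functional linear regression, \emph{J. Amer. Statist. Assoc.} 107 (2012), 1201--1216.

\bibitem{CaY} A.~Caponnetto and Y.~Yao, Cross-validation based adaptation for regularization operators in learning theory, \emph{Anal. Appl.} 8 (2010), 161--183.

\bibitem{DW} J.~C.~Duchi and M.~J.~Wainwright, Distance-based and continuum Fano inequalities with applications to statistical estimation, arXiv:1311.2669.

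\bibitem{EHN} H.~W.~Engl, M.~Hanke and A.~Neubauer, \emph{Regularization of Inverse Problems}, Kluwer, 1996.

\bibitem{FGS} J.~Fan, Z.-C.~Guo and L.~Shi, Spectral algorithms for functional linear regression, \emph{Commun. Pure Appl. Anal.} 23 (2024).

\bibitem{GS} N.~Gupta and S.~Sivananthan, Revisiting general source condition in learning over a Hilbert space, arXiv:2503.20495.

\bibitem{GSS} N.~Gupta, S.~Sivananthan and B.~K.~Sriperumbudur, Optimal rates for functional linear regression with general regularization, \emph{Appl. Comput. Harmon. Anal.} 76 (2025), 101745; arXiv:2406.10005.

\bibitem{K} F.~Kittaneh, On Lipschitz functions of normal operators, \emph{Proc. Amer. Math. Soc.} 94 (1985), 416--418.

\bibitem{LLS} G.~Lecu\'e, Z.~Li and Z.~Shang, Sharp convergence rates for spectral methods via the feature space decomposition method, arXiv:2512.14473.

\bibitem{LRRC} J.~Lin, A.~Rudi, L.~Rosasco and V.~Cevher, Optimal rates for spectral algorithms with least-squares regression over Hilbert spaces, \emph{Appl. Comput. Harmon. Anal.} 48 (2020), 868--890.

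\bibitem{LS} J.~Liu and L.~Shi, Statistical optimality of divide and conquer kernel-based functional linear regression, \emph{J. Mach. Learn. Res.} 25 (2024), 1--56.

\bibitem{P} G.~K.~Pedersen, Some operator monotone functions, \emph{Proc. Amer. Math. Soc.} 36 (1972), 309--310.

\bibitem{RD} J.~O.~Ramsay and C.~J.~Dalzell, Some tools for functional data analysis, \emph{J. Roy. Statist. Soc. Ser. B} 53 (1991), 539--572.

\bibitem{XR} A.~Xu and M.~Raginsky, Information-theoretic lower bounds on Bayes risk in decentralized estimation, arXiv:1607.00550.

\bibitem{YC} M.~Yuan and T.~T.~Cai, A reproducing kernel Hilbert space approach to functional linear regression, \emph{Ann. Statist.} 38 (2010), 3412--3444.

\bibitem{ZZLL} F.~Zhang, W.~Zhang, R.~Li and H.~Lian, Faster convergence rate for functional linear regression in reproducing kernel Hilbert spaces, \emph{Statistics} 54 (2020), 167--181.

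\end{thebibliography}

\end{document}
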